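\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Thurston rigidity fails for bimodal power-law maps]{Thurston rigidity fails for bimodal power-law maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

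\begin{abstract}
We study the two-parameter family of bimodal maps of the real line whose derivative is a product of two power laws, so that the turning points have real orders $R$ and $r$. For $R=r=2$ this is a family of real cubic polynomials, and Thurston's rigidity theorem says that the center of a hyperbolic component is determined by its kneading data. With one turning point, the closely related monotonicity theorem has recently been extended to all real orders. We show that rigidity does not extend to two turning points. For $R$ in an unbounded open set and all $r>1$ close enough to $1$, infinitely many kneading data are each realized by two different centers. All these centers lie on one connected piece of a bone.
\end{abstract}

\maketitle

\section{Introduction}

Let $R>1$ and $r\ge 1$ be real numbers. For $A\in\RR$ and $t>0$, consider the map $f=f_{A,t}\colon\RR\to\RR$ given by
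\begin{equation}\label{eq:family}
f(y)=A+R\int_0^y \sgn\bigl(u(t-u)\bigr)\,|u|^{R-1}\,|t-u|^{r-1}\,du .
\end{equation}
It decreases on $(-\infty,0]$, increases on $[0,t]$ and decreases on $[t,+\infty)$. The points $0$ and $t$ are its \textit{turning points}, and $R$ and $r$ are their \textit{orders}. We call $f$ a \textit{bimodal power-law map}. The position of the first turning point and the constant in front of the integral serve as a normalization: for given orders, two different parameters $(A,t)$ never give maps conjugate by an increasing affine map. The map $f$ is real analytic with negative Schwarzian derivative away from its turning points. It is a polynomial when $R$ and $r$ are even integers.

Denote by $f^{\circ n}$ the $n$-th iterate of $f$. The \textit{itinerary} of a point $y$ records, for each $n\ge 0$, which of the five sets
\[
(-\infty,0),\quad \{0\},\quad (0,t),\quad \{t\},\quad (t,+\infty)
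\]
contains $f^{\circ n}(y)$. The itineraries of $0$ and $t$ form the \textit{kneading data} of $f$. A parameter is called a \textit{center} if the orbit of each turning point contains a periodic turning point; the map $f$ is then post-critically finite. Following \cite{MTr}, a \textit{bone} is the set of parameters for which a given turning point is periodic with a given itinerary.

For $R=r=2$, formula \eqref{eq:family} describes the real cubic polynomials with two real critical points and negative leading coefficient. The basic uniqueness statement in this case is a consequence of Thurston's theorem on rational maps.

\begin{thmI}[Thurston, see \cite{DH,MTr}]
If $R=r=2$, two centers with the same kneading data are equal.
\end{thmI}

Uniqueness statements of this kind are known as \textit{Thurston rigidity}. They underlie the monotonicity of entropy for quadratic polynomials \cite{MT}, for cubic polynomials \cite{MTr}, and for polynomials of any degree with real critical points \cite{BvS}. Their proofs use complex analysis, although the statements make sense for any real orders. Whether the orders really have to be integers is an old problem, for which we refer to \cite[Section II.10]{dMvS} and \cite{LSvS}. In the unimodal family $|x|^\ell+c$, partial results were obtained by Levin, Shen and van Strien \cite{LSvS}, building on the method of Tsujii \cite{Ts}. Monotonicity for every real $\ell>1$ is the subject of the recent preprints \cite{BR,Mon}. In this article, we consider the next case.

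\begin{question}\label{q:rigidity}
Let $R,r>1$ be real numbers. Are two centers of the family \eqref{eq:family} with the same kneading data necessarily equal?
\end{question}

It has long been known that monotonicity can fail in families of interval maps with suitably chosen branches, even under a negative Schwarzian assumption (see \cite{NY88,Br}). In the family \eqref{eq:family} there is no such freedom, since the family is determined by the two orders. Nevertheless, the answer to Question \ref{q:rigidity} is negative.

\begin{thmA}
There is an unbounded open set $\cR\subset(2,+\infty)$ with the following property. If $R\in\cR$ and $r>1$ is close enough to $1$, then infinitely many kneading data are each realized by at least two centers of the family \eqref{eq:family}.
\end{thmA}

A center is a fixed point of Thurston's pullback map for its combinatorial type. For the types in Theorem A, this map has two fixed points, and so it cannot be a strict contraction for any metric. We can say more precisely where the centers are.

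\begin{thmAp}
There is an unbounded open set $\cR\subset(2,+\infty)$ such that, for each $R\in\cR$, there are integers $k,N\ge1$ and a number $r_0>1$ with the following property. For each $r\in(1,r_0)$, there are a compact connected set $B$ of parameters and disjoint subsets $B^+,B^-\subset B$ such that
\begin{enumerate}
\item for every parameter in $B$, the turning point $t$ has period $3k$, and its itinerary does not depend on the parameter;
\item for every $j\ge0$, there are parameters $p_j^+\in B^+$ and $p_j^-\in B^-$ for which the turning point $0$ has the same itinerary and first hits $t$ at time $N+3j$.
\end{enumerate}
\end{thmAp}

Theorem A follows from Theorem A$'$. Indeed, $p_j^+$ and $p_j^-$ are distinct centers with the same kneading data, and different values of $j$ give different hitting times. The set $B$ lies in a bone. Thus, along a single component of a bone, the itinerary of the free turning point runs twice through the same infinite set of values. We do not decide whether the level sets of the entropy are connected in the family \eqref{eq:family}, and our method says nothing when both orders are at least $2$.

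Here is the plan of the proof. We start with $r=1$, where $f$ has a corner at $t$. In Section \ref{sec:corner}, we place the corner on a parabolic cycle of period three of $|y|^R+A$. The corner then throws the orbit of $0$ out of the parabolic basin, and we adjust $R$ so that this orbit comes back exactly to $t$.

Near this parameter, we use as coordinates the displacement $\eta=f^{\circ3}(t)-t$ and the slope $\sigma$ of the return map at the corner. In Section \ref{sec:return}, we see that for small $\eta>0$ and $r$ close to $1$, the return map $f^{\circ3}$, rescaled by $\eta$, is close to the tent map of slope $\sigma\eta^{r-1}$. For $r=1$, this is the usual piecewise linear model of a border-collision bifurcation \cite{NY95}. A bone therefore follows a curve $\sigma\eta^{r-1}=\sigma_0$. As $r\to1$, this curve tends to the union of two segments,
\[
\{\sigma=\sigma_0,\ \eta\ge0\}\quad\text{and}\quad\{\eta=0,\ \sigma\ge\sigma_0\}.
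\]
In Section \ref{sec:bone}, we follow the rescaled position at which the orbit of $0$ comes back. It goes from a bounded value to a very large one along the first segment, and it returns along the second. Since $\sigma_0$ can be taken close to $1$, the range that is covered twice contains preimages of the turning point of the tent map. These preimages give the pairs of centers.

\section{Maps with a corner}\label{sec:corner}

Throughout this section, we assume that $r=1$ and $R\ge2$. Set
\[
q(y)\coloneqq |y|^R+A\quad\text{and}\quad g\coloneqq q^{\circ3}.
\]
Then \eqref{eq:family} becomes
\begin{equation}\label{eq:corner}
f(y)=\begin{cases} q(y)&\text{if } y\le t,\\ 2q(t)-q(y)&\text{if } y\ge t.\end{cases}
\end{equation}

\subsection{A parabolic cycle of period three}

\begin{definition}
A triple $(R,A,t)$ with $R\ge 2$ is \textit{parabolic} if $g(t)=t$, $g'(t)=1$, and the numbers $x\coloneqq-q(t)$ and $v\coloneqq-q^{\circ2}(t)$ satisfy $0<x<t<v$.
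\end{definition}

The cycle is then $t\mapsto-x\mapsto-v\mapsto t$, so that
\begin{equation}\label{eq:cycle}
t^R-x^R=v-x,\qquad v^R-t^R=t+x,\qquad A=-v-x^R.
\end{equation}
The absolute values of $q'$ along the cycle are
\[
\lambda_0\coloneqq Rx^{R-1},\qquad \lambda_1\coloneqq Rv^{R-1},\qquad \lambda_2\coloneqq Rt^{R-1},
\]
and they satisfy $\lambda_0\lambda_1\lambda_2=1$.

\begin{lemma}\label{lem:bounds}
For every parabolic triple, we have
\[
x<1<v<3,\qquad \lambda_0<1,\qquad \lambda_1>R,\qquad \lambda_2>1+\frac1{\lambda_1},\qquad \Bigl(\frac tx\Bigr)^{R-1}>R.
\]
Moreover, $\partial_A g(t)<0$ and $g''(t)<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:cycle}, we have $v^R=x^R+v+t>v$. Hence $v>1$ and $\lambda_1>R$. The strict convexity of $y\mapsto y^R$ and \eqref{eq:cycle} give
\[
\lambda_1>\frac{t+x}{v-t}\quad\text{and}\quad \lambda_2>\frac{v-x}{t-x}=1+\frac{v-t}{t-x}>1+\frac1{\lambda_1}.
\]
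Thus $\lambda_0<1$ and $x<1$. It follows that $v^2\le v^R<1+2v$, so $v<3$. Next,
\[
(t/x)^{R-1}=\lambda_2/\lambda_0=\lambda_1\lambda_2^2>R.
\]
Since $\lambda_1>2$, the chain rule gives
\[
\partial_Ag(t)=1-\lambda_1+\lambda_0\lambda_1=1-\lambda_1+\frac1{\lambda_2}<0.
\]
Finally, $q''(y)/q'(y)=(R-1)/y$ and $g'(t)=1$, whence
\[
\frac{g''(t)}{R-1}=\frac1t-\frac{\lambda_2}{x}+\frac1{\lambda_1v}<\frac1x\Bigl(1-\lambda_2+\frac1{\lambda_1}\Bigr)<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:curve}
At a parabolic triple, the map $(A,t)\mapsto\bigl(g(t)-t,\,g'(t)\bigr)$ has invertible derivative. There is a real analytic curve $R\mapsto(R,A_R,t_R)$ of parabolic triples defined for all $R\ge2$.
\end{lemma}

\begin{proof}
Since $\partial_t(g(t)-t)=0$, the Jacobian determinant is $\partial_Ag(t)\cdot g''(t)$. It is nonzero by Lemma \ref{lem:bounds}.

For $R=2$ and $A=-7/4$, we have
\[
g(y)-y=\Bigl(y^2-y-\frac74\Bigr)\Bigl(y^3+\frac12y^2-\frac94y-\frac18\Bigr)^2 .
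\]
The roots of the cubic factor form a cycle $1.30\ldots\mapsto-0.05\ldots\mapsto-1.74\ldots$ of multiplier $1$. This gives a parabolic triple. By the implicit function theorem, it can be continued analytically in $R$.

On a bounded interval of values of $R$, Lemma \ref{lem:bounds} bounds $t$, $v$ and $A$. The relation $\lambda_0\lambda_1\lambda_2=1$ then bounds $x$ away from $0$. The relations $(t/x)^{R-1}>R$ and $v^R-t^R=t+x$ bound $t-x$ and $v-t$ away from $0$. Thus the parabolic triples over a compact interval form a compact set, and the continuation exists for all $R\ge2$.
\end{proof}

\subsection{The orbit of the turning point $0$}

Consider a parabolic triple. Since $|A|=t^R+x=v^R-t$, we have
\[
A<-v<-|A|^{1/R}<-t.
\]
Hence there is a unique point $w_*\in(-t,-x)$ with $q(w_*)=-|A|^{1/R}$. The map $q$ sends $[w_*,0]$ onto $[A,-|A|^{1/R}]$, and sends this interval onto $[0,q(A)]$. Therefore $g$ is an increasing homeomorphism from $[w_*,0]$ onto $[A,g(0)]$, with $g'>0$ on $(w_*,0)$. It fixes $-x$. We can thus define a sequence $(w_n)_{n\ge0}$ by
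\[
w_0\coloneqq-t,\qquad w_{n+1}\in(w_*,-x),\qquad g(w_{n+1})=w_n .
\]
For $y\in(w_*,-x)$, we have $-v<q(y)<0<q^{\circ2}(y)<t$. So the $q$-orbit of $w_n$ stays in $(-\infty,t)\setminus\{0\}$ until it hits $t$ at time $3n+3$. By \eqref{eq:corner}, it is also the $f$-orbit of $w_n$.

On the other hand, $A<-v$ implies $q(A)>t$. So \eqref{eq:corner} gives
\begin{equation}\label{eq:z}
z\coloneqq f^{\circ3}(0)=2q(t)-g(0).
\end{equation}
Since $g(0)>-x=q(t)$, we have $z<-x$. We shall find values of $R$ for which $z$ is one of the points $w_n$.

\begin{lemma}\label{lem:left}
For a fixed parabolic triple, we have $z<w_n$ for all large $n$.
\end{lemma}

\begin{proof}
It suffices to show that $w_n\to-x$. Since $w_0<w_1$, the sequence is increasing. So we only need to exclude a fixed point $p\in(w_*,-x)$ of $g$.

The map $q$ is increasing near $t$ and conjugates the germ of $g$ at $t$ to its germ at $-x$. Hence $g'(-x)=1$ and $g''(-x)<0$. If $p$ exists, we can therefore choose $y\in(p,-x)$ with $g(y)<y$ and $g'(y)>1$. Since $g(w_*)<w_*$, the mean value theorem gives a point of $(w_*,p)$ where $g'>1$. It also gives a point of $(p,y)$ where $g'<1$. Thus $g'$ has a positive local minimum in $(w_*,y)$. This is impossible, because $g$ has negative Schwarzian derivative.
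\end{proof}

\begin{lemma}\label{lem:right}
For a fixed $n\ge1$, we have $z>w_n$ at the triple $(R,A_R,t_R)$ for all large $R$.
\end{lemma}

\begin{proof}
For $y\le-x$, set $U(y)\coloneqq(|y|/x)^R$. We show that $U(w_n)\to+\infty$ as $R\to+\infty$, while $U(z)$ stays bounded. We use the identity $\lambda_1\lambda_2x^R=x/R$.

Let $y\in[w_*,-x]$. On $[-v,q(y)]$, we have $|(q^{\circ2})'|\le\lambda_1\lambda_2$. This interval has length $x^R(U(y)-1)$. Hence
\[
|g(y)|-x\le\frac xR\bigl(U(y)-1\bigr),\quad\text{and so}\quad U(g(y))\le e^{U(y)-1}.
\]
By Lemma \ref{lem:bounds}, $U(w_0)=(t/x)^R>R$. Applying the last inequality to $w_1,\ldots,w_n$ in turn, we see that $U(w_n)\to+\infty$.

The interval $[A,-v]$ has length $x^R=\lambda_0x/R\le v/R$. On this interval we therefore have $|q'|\le(1+1/R)^R\lambda_1\le e\lambda_1$. It follows that
\[
q(A)-t\le e\lambda_1x^R=\frac{e\,x}{R\lambda_2}\le\frac{e\,t}{R}.
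\]
On $[t,q(A)]$, we then have $q'\le(1+e/R)^R\lambda_2\le e^e\lambda_2$. By \eqref{eq:z},
\[
|z|-x=g(0)-q(t)\le e^{1+e}\,\frac xR .
\]
Thus $U(z)\le\exp(e^{1+e})$.
\end{proof}

\begin{proposition}\label{prop:base}
There are arbitrarily large $R_0>2$ for which the following holds, for some integer $M\ge1$, at the triple $(R_0,A_{R_0},t_{R_0})$.
\begin{enumerate}
\item We have $f^{\circ i}(0)\notin\{0,t\}$ for $0<i<M$, and $f^{\circ M}(0)=t$.
\item The function $\xi\coloneqq f^{\circ M}(0)-t$ is real analytic in $(R,A,t)$ near this triple, and $\partial_t\xi\ne0$.
\item The function $R\mapsto\xi(R,A_R,t_R)$ changes sign at $R_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R_1>2$. By Lemma \ref{lem:left}, there is $n\ge1$ such that $D\coloneqq z-w_n$ is negative at $(R_1,A_{R_1},t_{R_1})$. Formula \eqref{eq:z} and the equation $g^{\circ n}(w_n)=-t$ define $D$ as an analytic function of $(R,A,t)$ near the parabolic curve. By Lemma \ref{lem:right}, $D$ is positive on this curve for large $R$. Hence its restriction to the curve has a zero of odd order at some $R_0>R_1$. There $z=w_n$, so (1) holds with $M=3n+6$.

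Near this triple, $\xi=q^{\circ(3n+3)}(z)-t$ is analytic. We also have $q^{\circ(3n+3)}(w_n)=g(-t)=g(t)$. Since $q^{\circ(3n+3)}$ has nonzero derivative at $w_n$, we obtain
\[
\xi=\bigl(g(t)-t\bigr)+\mu D,
\]
where $\mu$ is analytic and does not vanish. This proves (3). At the triple itself, $\partial_t(g(t)-t)=0$, $D=0$ and
\[
\partial_tD=2\lambda_2+\frac1{(g^{\circ n})'(w_n)}>0 .
\]
This proves (2).
\end{proof}

\section{Dynamics near the turning point $t$}\label{sec:return}

From now on, we fix $R_0$ and $M$ as in Proposition \ref{prop:base}, and we allow $r\ge1$. We call $(R,r,A,t)=(R_0,1,A_{R_0},t_{R_0})$ the \textit{base point}.

\subsection{Coordinates on the parameter space}

Set
\[
\eta\coloneqq f^{\circ3}(t)-t,\qquad \sigma\coloneqq g'(t),\qquad \xi\coloneqq f^{\circ M}(0)-t .
\]
Here $g$ is still the third iterate of $|y|^R+A$, so $\sigma$ does not involve $r$. The value $f(y)$ is jointly continuous in $(R,r,A,t,y)$, so $\xi$ is continuous. Moreover,
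\begin{align*}
f(t)&=A+R\,t^{R+r-1}\int_0^1s^{R-1}(1-s)^{r-1}\,ds,\\
f(y)&=A+R\,|y|^R\int_0^1s^{R-1}(t+s|y|)^{r-1}\,ds\qquad\text{for } y<0.
\end{align*}
These expressions are analytic in all variables, also across $r=1$. Hence $\eta$ is analytic near the base point, and it equals $g(t)-t$ when $r=1$. By Lemma \ref{lem:curve}, we can use $(R,r,\eta,\sigma)$ as coordinates. We work in a box
\[
\cU\coloneqq\{|R-R_0|<\rho,\ \ 1\le r<1+\rho,\ \ |\eta|<\rho,\ \ |\sigma-1|<\rho\},
\]
where $0<\rho<\min(1,R_0-2)$ is so small that the points $f^{\circ i}(0)$, $0<i<M$, avoid $0$ and $t$ throughout $\cU$. Their positions relative to $0$ and $t$ are then constant on $\cU$. The return map near $t$ is
\[
h(u)\coloneqq f^{\circ3}(t+u)-t .
\]

\begin{lemma}\label{lem:return}
If $\rho$ is small enough, there are $u_0,C>0$ such that the following holds on $\cU$ for $|u|\le u_0$.
\begin{enumerate}
\item The points $f(t+u)$ and $f^{\circ2}(t+u)$ are negative. The map $h$ is strictly increasing on $[-u_0,0]$ and strictly decreasing on $[0,u_0]$.
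\item We have $\bigl|h(u)-\eta+\sigma|u|^r\bigr|\le C\,(r-1+|u|)\,|u|^r$.
\item If $r=1$ and $u\ne0$, then $\bigl||h'(u)|-\sigma\bigr|\le C|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the base point, $f(t)=-x$ and $f^{\circ2}(t)=-v$. So the first assertion holds by continuity. For $u\ne0$, we have
\[
h'(u)=-\sgn(u)\,|u|^{r-1}\,\Phi(u),\qquad \Phi(u)\coloneqq R\,(t+u)^{R-1}\,(f^{\circ2})'\bigl(f(t+u)\bigr).
\]
The function $\Phi$ is Lipschitz in $u$, uniformly in the parameters. The value $\Phi(0)$ is analytic in $(R,r,A,t)$ and equals $\sigma$ when $r=1$. Hence $\Phi(u)=\sigma+O(r-1+|u|)$ uniformly, and in particular $\Phi>0$. This gives (1) and (3). Integrating from $h(0)=\eta$ and using $1/r=1+O(r-1)$ gives (2).
\end{proof}

For $r=1$, we write $\xi_R(\eta,\sigma)$ for the value of $\xi$ at the point $(R,1,\eta,\sigma)$.

\begin{lemma}\label{lem:xi}
If $\rho$ is small enough, there are $K_0>0$ and $\rho_1\in(0,\rho)$ such that
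\begin{enumerate}
\item $|\partial_\eta\xi_R|\le K_0$ and $0<|\partial_\sigma\xi_R|\le K_0$ on $\cU\cap\{r=1\}$;
\item for every $\sigma_*\in(1,1+\rho_1)$, there is $R$ with $|R-R_0|<\rho$ and $\xi_R(0,\sigma_*)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the base point, $\partial_t\eta=0$ and $\partial_t\sigma=g''(t)$. Hence $\partial_\sigma\xi_R=\partial_t\xi/g''(t)\ne0$ there, which gives (1). By Proposition \ref{prop:base}, there are $R',R''\in(R_0-\rho,R_0+\rho)$ with $\xi_{R'}(0,1)<0<\xi_{R''}(0,1)$. These inequalities persist when $1$ is replaced by a nearby value $\sigma_*$. So (2) follows from the intermediate value theorem.
\end{proof}

We fix $\rho$, $\rho_1$, $u_0$, $C$ and $K_0$. We also fix
\begin{equation}\label{eq:constants}
K\coloneqq K_0(1+C),\qquad\text{an integer }\ell>K+3,\qquad L\coloneqq\ell+1 .
\end{equation}
It is essential that these constants are chosen before the slope $\sigma_0$ below.

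\subsection{Tent maps and their perturbations}

For $\kappa>1$, denote by $\tau_\kappa(X)\coloneqq1-\kappa|X|$ the tent map of slope $\kappa$. The next lemma comes from the classical renormalization of tent maps.

\begin{lemma}\label{lem:tent}
There are $\sigma_0>1$ arbitrarily close to $1$ such that $0$ is periodic for $\tau_{\sigma_0}$, of some period $k\ge3$, and $\kappa\mapsto\tau_\kappa^{\circ k}(0)$ has a simple zero at $\sigma_0$.
\end{lemma}

\begin{proof}
We have $\tau_\kappa^{\circ3}(0)=1+\kappa-\kappa^2$, which has a simple zero at $\varphi=(1+\sqrt5)/2$. For $1<\kappa\le\sqrt2$ and $|Y|\le1$, we have
\[
\tau_\kappa\bigl((1-\kappa)Y\bigr)>0\quad\text{and}\quad\tau_\kappa^{\circ2}\bigl((1-\kappa)Y\bigr)=(1-\kappa)\,\tau_{\kappa^2}(Y).
\]
Moreover, $\tau_{\kappa^2}$ maps $[-1,1]$ into itself. By induction on $i$, the slope $\sigma_0=\varphi^{1/2^i}$ has the required properties with $k=3\cdot2^i$.
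\end{proof}

We fix such a pair $(\sigma_0,k)$, with $\sigma_0$ so close to $1$ that
\begin{equation}\label{eq:sigma0}
\sigma_0<1+\rho_1\quad\text{and}\quad\sigma_0^{-1}+\sigma_0^{-2}+\dots+\sigma_0^{-(\ell-1)}>K+2 .
\end{equation}
Let $\cH$ be the space of continuous maps $H\colon[-L,L]\to\RR$ with $H(0)=1$ that are strictly increasing on $[-L,0]$ and strictly decreasing on $[0,L]$. We give it the uniform distance. If $H(\pm L)\le-\ell$, then $H$ has two inverse branches
\[
H_{-}^{-1}\colon[-\ell,1]\to[-L,0]\quad\text{and}\quad H_{+}^{-1}\colon[-\ell,1]\to[0,L].
\]
They depend continuously on $H$ in the uniform distance, and they vanish only at $1$.

\begin{lemma}\label{lem:nbhd}
There is an open neighborhood $\cN$ of $\tau_{\sigma_0}$ in $\cH$ such that every $H\in\cN$ has the following properties.
\begin{enumerate}
\item We have $H(\pm L)<-\ell$ and $H(1)<0$. The points $H^{\circ i}(0)$, $0\le i<k$, lie in $[-1,1]$, are distinct, and are in the same order as the points $\tau_{\sigma_0}^{\circ i}(0)$.
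\item For every sign $\eps\in\{+,-\}$ and every $j\ge0$, the point
\[
X_j^\eps(H)\coloneqq H_\eps^{-1}\circ(H_-^{-1})^{\circ(\ell-1)}\circ(H_+^{-1})^{\circ j}(0)
\]
is well defined, depends continuously on $H$, and satisfies
\[
K+1<\eps X_j^\eps(H)<L .
\]
Its orbit first hits $0$ at time $\ell+j$, and the signs of the earlier points of the orbit do not depend on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) holds for $\tau_{\sigma_0}$. It persists under perturbation, since $H(0)=1$ and the other points of the periodic orbit of $\tau_{\sigma_0}$ lie in $(-1,1)$.

Since $H(1)<0$, the branch $H_+^{-1}$ maps $[0,1)$ into $(0,1)$. Hence $(H_+^{-1})^{\circ j}(0)$ lies in $[0,1)$ for all $j$, and it is nonzero for $j\ge1$. For $H=\tau_{\sigma_0}$, $Y\in[0,1]$ and $1\le i\le\ell$, we have
\[
\eps\,H_\eps^{-1}\circ(H_-^{-1})^{\circ(i-1)}(Y)=\sigma_0^{-1}+\dots+\sigma_0^{-i}-\sigma_0^{-i}\,Y .
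\]
This number is less than $\ell$. For $i=\ell$, it is greater than $K+2$ by \eqref{eq:sigma0}. So for $H$ near $\tau_{\sigma_0}$, the map $\eps\,H_\eps^{-1}\circ(H_-^{-1})^{\circ(\ell-1)}$ is defined on $[0,1]$ and takes values in $(K+1,L)$. This gives the bounds for all $j$ at once. Finally, each inverse branch in the definition of $X_j^\eps(H)$ is applied to a point less than $1$. Its value is therefore nonzero and has the sign of the branch.
\end{proof}

For $H\in\cN$, set $T(H)\coloneqq H^{\circ k}(0)$. The function $T$ is continuous. When $T(H)=0$, the point $0$ has period $k$ under $H$. The following standard comparison of lengths gives a bound that does not deteriorate as $\sigma_0\to1$.

\begin{lemma}\label{lem:slope}
Let $H\in\cN$ satisfy $T(H)=0$. Assume that $H$ is differentiable on $[-1,1]\setminus\{0\}$, with $a\le|H'|\le b$ there. Then $a\le\sigma_0\le b$.
\end{lemma}

\begin{proof}
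The orbit of $0$ cuts its convex hull into $k-1$ intervals, and $H$ maps each of them monotonically onto a union of such intervals. By Lemma \ref{lem:nbhd}, the transition matrix $P$ is the same for $H$ and for $\tau_{\sigma_0}$. Let $m$ and $m^0$ be the vectors of lengths of the intervals for these two maps. Then $Pm^0=\sigma_0m^0$, and $am\le Pm\le bm$ coordinatewise. If $i$ maximizes $m_i/m_i^0$, then
\[
a\,m_i\le(Pm)_i\le\frac{m_i}{m_i^0}\,(Pm^0)_i=\sigma_0\,m_i .
\]
An index minimizing $m_i/m^0_i$ gives $\sigma_0\le b$ in the same way.
\end{proof}

\section{Centers on a bone}\label{sec:bone}

\subsection{The choice of the order $R$}

By Lemma \ref{lem:tent}, we can choose $\delta>0$ such that the numbers $\sigma_\pm\coloneqq\sigma_0\pm\delta$ lie in $(1,1+\rho_1)$, the maps $\tau_\kappa$ with $\kappa\in[\sigma_-,\sigma_+]$ lie in $\cN$, and $T(\tau_{\sigma_-})\,T(\tau_{\sigma_+})<0$. By compactness, there is $\gamma>0$ such that
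\begin{itemize}
\item[(a)] every $H\in\cH$ within distance $2\gamma$ of some $\tau_\kappa$, $\kappa\in[\sigma_-,\sigma_+]$, lies in $\cN$;
\item[(b)] if $H\in\cH$ is within distance $2\gamma$ of $\tau_{\sigma_\pm}$, then $T(H)$ has the sign of $T(\tau_{\sigma_\pm})$.
\end{itemize}
Next, we fix $\eta_2\in(0,\rho)$ such that
\begin{equation}\label{eq:eta2}
L\eta_2\le u_0,\qquad CL^2\eta_2<\gamma,\qquad C\eta_2<\delta .
\end{equation}

\begin{definition}
Let $\cR(R_0)$ be the set of $R\in(R_0-\rho,R_0+\rho)$ such that
\[
\xi_R(0,\sigma_0)\,\xi_R(0,\sigma_+)<0\quad\text{and}\quad|\xi_R(0,\sigma_0)|<\eta_2 .
\]
\end{definition}

\begin{lemma}\label{lem:R}
The set $\cR(R_0)$ is open and nonempty.
\end{lemma}

\begin{proof}
It is open because $\xi$ is continuous. Choose $\sigma_*\in(\sigma_0,\sigma_+)$ with $K_0(\sigma_*-\sigma_0)<\eta_2$. By Lemma \ref{lem:xi}, there is $R$ with $\xi_R(0,\sigma_*)=0$. The function $\xi_R(0,\cdot)$ is strictly monotone and $K_0$-Lipschitz, so $R\in\cR(R_0)$.
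\end{proof}

We now fix $R\in\cR(R_0)$ and set
\[
\xi_0\coloneqq\xi_R(0,\sigma_0),\qquad \eps\coloneqq\sgn\xi_0,\qquad \eta_1\coloneqq\frac{|\xi_0|}{K+L+1}\in(0,\eta_2).
\]

\subsection{A connected piece of a bone}

For $r\ge1$ close to $1$, consider the set of parameters
\[
\Omega_r\coloneqq\{(\eta,\sigma)\mid 0<\eta\le\eta_2,\ \ \sigma\le\sigma_+,\ \ \sigma\eta^{r-1}\ge\sigma_-\}.
\]
On $\Omega_r$, both $\sigma$ and $\kappa\coloneqq\sigma\eta^{r-1}$ lie in $[\sigma_-,\sigma_+]$. To a point of $\Omega_r$ we associate the rescaled return map
\[
H(X)\coloneqq\frac{h(\eta X)}{\eta},\qquad |X|\le L .
\]
It depends continuously on $(r,\eta,\sigma)$. By Lemma \ref{lem:return}, it belongs to $\cH$ and satisfies
\[
|H(X)-\tau_\kappa(X)|\le C\,(r-1+L\eta_2)\,L^r+\sigma_+\max_{|Y|\le L}\bigl||Y|^r-|Y|\bigr| .
\]
By \eqref{eq:eta2}, the right-hand side is less than $\gamma$ for all $r\ge1$ close enough to $1$. We only consider such $r$. Then $H\in\cN$ by (a), and we can define
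\[
Z_r\coloneqq\{(\eta,\sigma)\in\Omega_r\mid T(H)=0\}.
\]
By Lemmas \ref{lem:return} and \ref{lem:nbhd}, for every parameter in $Z_r$ the point $t$ has period $3k$ under $f$, always with the same itinerary. So $Z_r$ lies in a bone.

\begin{lemma}\label{lem:connected}
For $r>1$ close enough to $1$, the set $Z_r$ contains a compact connected set $B$ that meets both $\{\eta=\eta_2\}$ and $\{\sigma=\sigma_+\}$.
\end{lemma}

\begin{proof}
In the coordinates $(\log\eta,\log\sigma)$, the set $\Omega_r$ is a closed triangle. Its sides are $S_1=\{\eta=\eta_2\}$, $S_2=\{\sigma=\sigma_+\}$ and $S_3=\{\kappa=\sigma_-\}$. By (b), $T(H)$ has the sign of $T(\tau_{\sigma_-})$ on $S_3$. At the opposite vertex, $\kappa=\sigma_+\eta_2^{r-1}$ tends to $\sigma_+$ as $r\to1$. So $T(H)$ has the other sign there.

Parametrize the triangle by a square, collapsing one side of the square to this vertex. Then $T(H)$ has opposite signs on two opposite sides of the square, and the other two sides are $S_1$ and $S_2$. Assume that no connected component of the compact set $Z_r$ meets both $S_1$ and $S_2$. Then $Z_r$ is the union of two disjoint compact sets $Z'$ and $Z''$ with $Z'\cap S_2=Z''\cap S_1=\emptyset$. Take a continuous function on the square equal to $-1$ on $Z'\cup S_1$ and to $1$ on $Z''\cup S_2$. The Poincar\'e--Miranda theorem \cite{Ku} states that two continuous functions on a square have a common zero if the first has opposite signs on one pair of opposite sides and the second on the other pair. So our function vanishes at a point of $Z_r$, which is a contradiction.
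\end{proof}

\subsection{The position of the orbit of $0$ along the bone}

In the coordinate $X$, the point $f^{\circ M}(0)$ is at $\xi/\eta$. We study the continuous function $\Theta\coloneqq\eps\,\xi/\eta$ on $\Omega_r$.

\begin{proposition}\label{prop:signs}
For $r>1$ close enough to $1$, every point $(\eta,\sigma)\in Z_r$ has the following properties.
\begin{enumerate}
\item If $\eta=\eta_2$, then $\Theta<K+1$.
\item If $\eta=\eta_1$, then $\Theta>L$.
\item If $\sigma=\sigma_+$, then $\eta<\eta_1$ and $\Theta<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first consider $r=1$. Let $(\eta,\sigma)\in Z_1$. By Lemma \ref{lem:return}, we have $\sigma-C\eta\le|H'|\le\sigma+C\eta$ on $[-1,1]\setminus\{0\}$. So Lemma \ref{lem:slope}, Lemma \ref{lem:xi} and \eqref{eq:constants} give
\begin{equation}\label{eq:Z1}
|\sigma-\sigma_0|\le C\eta\quad\text{and}\quad|\xi_R(\eta,\sigma)-\xi_0|\le K\eta .
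\end{equation}
If $\eta=\eta_2$, it follows that $\Theta\le K+|\xi_0|/\eta_2<K+1$. If $\eta=\eta_1$, it follows that $\Theta\ge|\xi_0|/\eta_1-K=L+1$.

Now let $r_i\to1$ and let $(\eta^i,\sigma^i)\in Z_{r_i}$. After passing to a subsequence, these points converge to some $(\eta,\sigma)\in[0,\eta_2]\times[\sigma_-,\sigma_+]$. The corresponding values of $\xi$ converge to $\xi_R(\eta,\sigma)$. If $\eta>0$, then $(\eta,\sigma)\in Z_1$ by continuity. So a sequence of counterexamples to (1) or (2) would contradict the previous paragraph.

Assume finally that $\sigma^i=\sigma_+$ for all $i$. If $\eta>0$, then \eqref{eq:Z1} gives $\delta\le C\eta_2$, contrary to \eqref{eq:eta2}. Hence $\eta^i\to0$, and the values of $\eps\,\xi$ converge to $\eps\,\xi_R(0,\sigma_+)$. This limit is negative because $R\in\cR(R_0)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Let $\cR$ be the union of the sets $\cR(R_0)$, where $R_0$ runs through an unbounded sequence of values given by Proposition \ref{prop:base}. By Lemma \ref{lem:R}, this is an unbounded open subset of $(2,+\infty)$. Let $R\in\cR(R_0)$. Choose $r_0>1$ such that Lemma \ref{lem:connected} and Proposition \ref{prop:signs} hold for all $r\in(1,r_0)$, and fix such an $r$. Let $B\subset Z_r$ be given by Lemma \ref{lem:connected}, and set
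\[
B^+\coloneqq B\cap\{\eta>\eta_1\},\qquad B^-\coloneqq B\cap\{\eta<\eta_1\},\qquad N\coloneqq M+3\ell .
\]
The first assertion of the theorem holds because $B\subset Z_r$.

Let $j\ge0$, and consider the continuous function
\[
G_j\coloneqq\Theta-\eps X_j^\eps(H)
\]
on $B$. Recall from Lemma \ref{lem:nbhd} that $K+1<\eps X_j^\eps(H)<L$. By Proposition \ref{prop:signs}, $G_j$ is positive on $B\cap\{\eta=\eta_1\}$. It is negative at a point of $B^+$ where $\eta=\eta_2$, and at a point of $B^-$ where $\sigma=\sigma_+$. If $G_j$ had no zero in $B^+$, the set
\[
B\cap\{\eta>\eta_1,\ G_j<0\}=B\cap\{\eta\ge\eta_1,\ G_j\le0\}
\]
would be a nonempty proper subset of $B$ that is both open and closed. Since $B$ is connected, $G_j$ has a zero $p_j^+\in B^+$. In the same way, it has a zero $p_j^-\in B^-$.

At both parameters, we have
\[
f^{\circ M}(0)=t+\eta\,X_j^\eps(H).
\]
The positions of the points $f^{\circ i}(0)$, $0<i<M$, relative to $0$ and $t$ are constant on $\cU$, and none of these points is a turning point. From time $M$ on, every third iterate is given by the orbit of $X_j^\eps(H)$ under $H$, and the iterates in between are negative by Lemma \ref{lem:return}. By Lemma \ref{lem:nbhd}, this orbit has the same signs at $p_j^+$ and at $p_j^-$, and it first hits $0$ at time $\ell+j$. Hence the $f$-orbit of $0$ first hits $t$ at time $M+3(\ell+j)=N+3j$, and then follows the periodic orbit of $t$. The itinerary of $0$ is therefore the same at $p_j^+$ and at $p_j^-$.
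\end{proof}

\end{document}
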